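\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the prescribed-vertex threshold for $C_{3q}$]{A Short Proof of the Prescribed-Vertex Semidegree Threshold for Directed $3q$-Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05C20; Secondary 05C35, 05C38}
\keywords{oriented graph, prescribed vertex, directed cycle, minimum semidegree, path extension}

\begin{document}

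\begin{abstract}
Lyu recently showed that, for $q\ge2$ and $n\ge45q-8$, minimum
semidegree at least $\lceil n/3\rceil$ puts each vertex of an
$n$-vertex oriented graph on a directed cycle of length $3q$.  We give
a short, self-contained proof that uses only degree counting and greedy
path extension.  It applies whenever $n\ge45q-38$, and for $q=2$
whenever $n\ge28$.  The stability analysis in the original proof is
replaced by a single dichotomy: the cycle can be grown either two arcs
at a time or three arcs at a time.
\end{abstract}

\maketitle

\section{Introduction}

A digraph without loops is an \emph{oriented graph} if any two of its
vertices are joined by at most one arc.  The \emph{minimum semidegree}
$\delta^0(G)$ is the smallest of all indegrees and outdegrees in $G$.
Paths and cycles are always directed and have no repeated vertices, and
$C_\ell$ denotes the cycle with $\ell$ arcs.  As in~\cite{Lyu},
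$\tau^v_\ell(n)$ is the smallest $d$ for which $\delta^0(G)\ge d$
forces each vertex of an $n$-vertex oriented graph $G$ to lie on a
$C_\ell$.

For $\ell\ge4$ and $n\ge10^{10}\ell$, Kelly, K\"uhn and
Osthus~\cite[Theorem~4]{KKO} obtained the bound
$\tau^v_\ell(n)\le\lfloor n/3\rfloor+1$.  When $3\mid\ell$, they also
gave a construction showing that $\tau^v_\ell(n)\ge\lceil n/3\rceil$.
These estimates differ by one if $3\mid n$.
Lyu~\cite[Theorem~1.1]{Lyu} proved that the lower one is correct for
$\ell=3q\ge6$ and $n\ge n_0(q)$, where $n_0(2)=37$, $n_0(3)=97$ and
$n_0(q)=45q-8$ for $q\ge4$.  Our purpose is to give a simpler proof of
this theorem.  Put
\[
  n_1(q)=
  \begin{cases}
    28,&q=2,\\
    45q-38,&q\ge3.
  \end{cases}
\]
Since $n_1(q)\le n_0(q)$ for all $q\ge2$, the following statements
include Lyu's.

\begin{theorem}\label{thm:main}
Suppose that $q\ge2$ and that $G$ is an oriented graph of order
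$n\ge n_1(q)$ with
\[
  \delta^0(G)\ge\left\lceil\frac n3\right\rceil.
\]
Then, for each $x\in V(G)$, some copy of $C_{3q}$ in $G$ contains $x$.
\end{theorem}

\begin{corollary}\label{cor:threshold}
The equality $\tau^v_{3q}(n)=\lceil n/3\rceil$ holds whenever $q\ge2$
and $n\ge n_1(q)$.
\end{corollary}

Without a prescribed vertex, the thresholds for these lengths are
smaller.  For large $n$, Grzesik and Volec~\cite{GV} determined them
under a semidegree condition.  Grzesik, Jaworska and Kuc~\cite{GJK} did
so under an outdegree condition when $\ell$ is also large.

The closest earlier arguments are those of~\cite{KKO} and~\cite{Lyu}.
Kelly, K\"uhn and Osthus introduced the \emph{butterfly}, a chain of two
transitive triangles that offers paths of three consecutive lengths.
They extend it greedily and close the cycle with a linking path of
length three, four or five.  At semidegree exactly $n/3$, an independent
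outneighbourhood may prevent the construction of a butterfly starting at
the prescribed vertex.  Lyu observed that such a neighbourhood yields a
\emph{balanced cut}, which can arise in two positions.  These are
treated in~\cite[Sections~3--5]{Lyu} by bounding the number of
nonextendable vertices, classifying certain set systems, and applying
K\"onig's theorem and short linking in the resulting cases.

We keep the butterfly method, the balanced cut, and the six-cycle
argument of~\cite[Lemma~19]{KKO} as adapted in~\cite[Lemma~6.1]{Lyu}.
Our linking lemma is a version of~\cite[Lemma~2.2]{Lyu}, which
sharpens~\cite[Lemma~20]{KKO}.  Its layers come from~\cite{KKO}, and its
arc count and the ratio $7/2$ come from~\cite{Lyu}; we shorten the
proof by replacing the two-variable optimization with one product
inequality.  Everything that we use is proved below.

Two changes account for most of the simplification.  First, we put the
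prescribed vertex $x$ at the \emph{centre} of the butterfly.  This is
possible unless $N^-(x)$ or $N^+(x)$ is independent.  Reversing all arcs
exchanges these two obstructions, so only one balanced cut has to be
considered.  Second, when $A=N^-(x)$ is independent, we try to grow a
path from $x$ that returns to $A$ after every two arcs.  If the growth
is ever blocked, then almost all vertices of $A$ have a large common
outneighbourhood.  We can then start again and return to $A$ after
every three arcs.  This works for all $q\ge2$ at once and needs no
linking, classification or matching theorem.
Section~\ref{sec:prelim} contains the counting lemmas,
Section~\ref{sec:cut} treats the balanced cut, and
Section~\ref{sec:main} treats the butterfly and finishes the proof.

\section{Preliminaries and short linking}\label{sec:prelim}

The order of $G$ is $|G|$, and $u\to v$ means that $uv$ is an arc.
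The outneighbourhood and inneighbourhood of a vertex $v$ are $N^+(v)$
and $N^-(v)$, and $N^\pm(X)=\bigcup_{v\in X}N^\pm(v)$.  Paths and cycles
are written as strings of vertices.  A path \emph{from $X$ to $Y$} has
its first vertex in $X$ and its last vertex in $Y$; its other vertices
are unrestricted.  We start with two standard observations;
compare~\cite[Facts~14 and~15]{KKO} and~\cite[Lemma~2.9]{Lyu}.

\begin{lemma}\label{lem:basic}
The following hold in any oriented graph $G$ with $\delta^0(G)\ge d$.
\begin{enumerate}
\item Each nonempty set $X\subseteq V(G)$ contains a vertex with at most
$(|X|-1)/2$ outneighbours in $X$.  Moreover,
\[
  |X\cup N^\pm(X)|\ge d+\frac{|X|+1}{2}.
\]
\item If $|G|\le3d$ and $A$ is an independent set with $|A|\ge d$, then,
for each $a\in A$, the sets $A$, $N^+(a)$ and $N^-(a)$ partition $V(G)$
and have exactly $d$ vertices each.
\end{enumerate}
\end{lemma}

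\begin{proof}
As $X$ spans at most $\binom{|X|}2$ arcs, averaging gives the vertex
in~(i).  It has at least $d-(|X|-1)/2$ outneighbours outside $X$, which
gives the bound for $N^+$.  The bound for $N^-$ is symmetric.  In~(ii),
the three sets are pairwise disjoint, and each has at least $d$ of the
at most $3d$ vertices.
\end{proof}

The linking lemma is easiest to prove for a pair of sets.

\begin{lemma}\label{lem:link}
Let $H$ be an oriented graph with $\delta^0(H)\ge k$ and
$2|H|\le7k+2$.  If $X$ and $Y$ are distinct $k$-subsets of $V(H)$, then
$H$ has a path of length $1$, $2$ or $3$ from $X$ to $Y$.
\end{lemma}

\begin{proof}
Assume that it has none.  The sets $X_0=X\setminus Y$ and
$Y_0=Y\setminus X$ are nonempty.  Put
\[
  P=N^+(X_0)\setminus X_0,\qquad Q=N^-(Y_0)\setminus Y_0,\qquad p=|P|.
\]
By reversing all arcs and exchanging $X$ with $Y$ if necessary, we may
assume that $p\le|Q|$.  In an oriented graph, a walk of length at most
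three with distinct ends is a path.  So no walk of length $1$, $2$ or
$3$ leads from $X_0$ to $Y$, or from $X$ to $Y_0$.  It follows that
$X_0,P,Q,Y$ are pairwise disjoint and that $P$ sends no arc to
$Q\cup Y$.

Let $m$ be the number of arcs from $X_0$ to $P$, and put $a=|X_0|\le k$
and $b=2k+1-a$.  Summing outdegrees over $X_0$ gives
\[
  ap\ge m\ge ak-\binom a2=\frac{ab}2.
\]
Hence $0<a<b\le2p$.  Expanding $(2p-a)(2p-b)\ge0$, we obtain
\begin{equation}\label{eq:product}
  \frac mp\ge\frac{ab}{2p}\ge a+b-2p=2k+1-2p.
\end{equation}

Every arc leaving $P$ ends in $W=V(H)\setminus(P\cup Q\cup Y)$, and
$|W|\le|H|-k-2p$.  Since $X_0\subseteq W$, at least $m$ of the pairs
between $P$ and $W$ carry an arc directed into $P$.  Summing outdegrees
over $P$ therefore gives
\[
  pk\le\binom p2+p\,(|H|-k-2p)-m.
\]
Divide by $p$, weaken $m$ to $3m/4$, and apply~\eqref{eq:product}.
This yields
\[
  |H|\ge2k+\frac{3p+1}2+\frac34(2k+1-2p)=\frac{7k}2+\frac54,
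\]
contrary to $2|H|\le7k+2$.
\end{proof}

\section{Path extension in a balanced cut}\label{sec:cut}

This section settles the case in which the prescribed vertex has an
independent inneighbourhood.

\begin{proposition}\label{prop:cut}
Let $q\ge2$ and $d\ge10q-10$, and let $G$ be an oriented graph with
$|G|\le3d$ and $\delta^0(G)\ge d$.  If $N^-(x)$ is independent, then
$G$ has a $C_{3q}$ through $x$.
\end{proposition}

\begin{proof}
Put $A=N^-(x)$ and $B=V(G)\setminus A$.  It suffices to find a path of
length $3q-1$ from $x$ to $A$.  By Lemma~\ref{lem:basic}(ii), $|A|=d$,
and each $a\in A$ splits $B$ into the two $d$-sets $N^+(a)$ and
$N^-(a)$.  In particular, every vertex of $A$ is adjacent to every
vertex of $B$.  Also,
\begin{equation}\label{eq:start}
  \text{for each $a\in A$ there is a path of length two from $x$ to $a$,}
\end{equation}
because $N^+(x)$ and $N^-(a)$ each contain at least $d$ of the $2d-1$
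vertices of $B\setminus\{x\}$.

Call a path \emph{blocked} if it starts at $x$, has at most $3q-2$
vertices, and cannot be extended by one or two further arcs to a path
ending in $A$.

\smallskip
\noindent\emph{Case 1: no path is blocked.}
As $A$ is independent, each path from $x$ to $A$ of length $j\le3q-3$
extends to one of length $j+2$.  Since $3q-1\ge5$, we only need paths
from $x$ to $A$ of both parities and of length at most five.  An even
one is given by~\eqref{eq:start}.

To find an odd one, we first show that there is a path $xbc$ with
$b,c\in B$.  Otherwise $N^+(b)=A$ for all $b\in N^+(x)$, and so
$N^-(a)=N^+(x)$ for all $a\in A$.  Then no path of length two has both
ends in $A$, and the paths in~\eqref{eq:start} are blocked.

If $b$ has no outneighbour in $A$, then $xb$ extends to a path of length
three ending in $A$.  So let $b\to a$ with $a\in A$.  If $c\to a$, take
$xbca$.  Otherwise $a\to c$, and the path $xbac$, which has $4\le3q-2$
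vertices, extends to a path of length four or five ending in $A$.  If
the length is four, omitting $a$ leaves a path of length three.  Thus an
odd path exists in every case.

\smallskip
\noindent\emph{Case 2: some path $R$ is blocked.}
Let $v$ be the last vertex of $R$, and put
\[
  S=N^+(v)\setminus V(R),\qquad A'=A\setminus V(R).
\]
Since $R$ is blocked, $S\subseteq B$ and $S$ sends no arc to $A'$.
Consequently $S\subseteq N^+(a)$ for every $a\in A'$.  Neither $v$ nor
its predecessor on $R$, if there is one, belongs to $N^+(v)$.  Each
vertex of $A$ on $R$ is immediately preceded by a vertex of $B$.  Hence
\begin{equation}\label{eq:sizes}
  |S|\ge d-(3q-4)\ge7q-6,\qquad |A\setminus A'|\le\frac{3q-2}2.
\end{equation}
As $|A|\ge10q-10$, we can choose distinct $a_1,\dots,a_q\in A'$.

We now discard $R$.  For $i=1,\dots,q$, we construct a path $R_i$ of
length $3i-1$ from $x$ to $a_i$ with $V(R_i)\cap A=\{a_1,\dots,a_i\}$.
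The path $R_1$ comes from~\eqref{eq:start}.  Given $R_i$ with $i<q$, put
$F=V(R_i)\cap B$, so that $|F|=2i\le2q-2<|S|$.
Lemma~\ref{lem:basic}(i) gives a vertex $s\in S\setminus F$ with at most
$(|S|-1)/2$ outneighbours in $S\setminus F$.  All its other
outneighbours in $A\cup N^+(a_{i+1})\cup F$ belong to
$N^+(a_{i+1})\setminus S$, to $A\setminus A'$, or to $F$.
By~\eqref{eq:sizes}, the total number of outneighbours of $s$ in
$A\cup N^+(a_{i+1})\cup F$ is thus at most
\[
  \frac{|S|-1}2+(d-|S|)+\frac{3q-2}2+(2q-2)
  =d-\frac{|S|-(7q-7)}2<d.
\]
So $s$ has an outneighbour $t\in N^-(a_{i+1})\setminus F$.  Since
$a_i\to s$, appending $s,t,a_{i+1}$ to $R_i$ gives $R_{i+1}$.  The path
$R_q$ has the required length.
\end{proof}

\section{The centred butterfly and the main theorem}\label{sec:main}

A \emph{butterfly centred at $x$} is a path $ugxhy$ together with the
arcs $ux$ and $xy$.  This is the $uy$-butterfly of~\cite{KKO}.  Either
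or both of $g$ and $h$ can be omitted from a cycle containing $ugxhy$,
and the shorter cycle still contains $x$.

We treat $C_6$ first, by the count in~\cite[Lemma~19]{KKO}
and~\cite[Lemma~6.1]{Lyu}.

\begin{lemma}\label{lem:six}
Let $d\ge3$, and let $G$ be an oriented graph with $|G|\le3d$ and
$\delta^0(G)\ge d$.  The centre $x$ of any butterfly $ugxhy$ in $G$ lies
on a $C_6$.
\end{lemma}

\begin{proof}
Put $X=N^+(y)\setminus\{u,g\}$ and $Y=N^-(u)\setminus\{y\}$.  As $G$ is
oriented, $X$ contains no vertex of the butterfly, and $Y$ contains none
except possibly $h$.  If $y\to w\to u$, then $w\in X$ and $ugxhywu$ is a
$C_6$.  If $ww'$ is an arc from $X$ to $Y$, then $ugxyww'u$ is a $C_6$.
We may therefore assume that there is no path of length two from $y$ to
$u$, so that $X\cap Y=\varnothing$, and that there is no arc from $X$ to
$Y$.

The sets $X\cup N^+(X)$ and $Y\cup N^-(Y)$ then avoid $u$ and $y$, so
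their union has at most $3d-2$ vertices.  Since $|X|\ge d-2$ and
$|Y|\ge d-1$, Lemma~\ref{lem:basic}(i) shows that their sizes add up to
at least
\[
  \left(d+\frac{d-1}2\right)+\left(d+\frac d2\right)>3d-1.
\]
Hence they share at least two vertices.  Let $z\ne x$ be one of these.
Because $X$ is disjoint from $Y$ and sends no arc to it,
$z\notin X\cup Y$.  Thus $w\to z\to w'$ for some $w\in X$ and $w'\in Y$,
and $uxywzw'u$ is a $C_6$.
\end{proof}

Longer cycles come from short linking, as in~\cite[Lemma~21]{KKO}.

\begin{lemma}\label{lem:long}
Let $\ell\ge7$ and $d\ge5\ell-12$, and let $G$ be an oriented graph with
$|G|\le3d$ and $\delta^0(G)\ge d$.  The centre $x$ of any butterfly
$ugxhy$ in $G$ lies on a $C_\ell$.
\end{lemma}

\begin{proof}
As $d\ge\ell$, we can extend $ugxhy$ greedily to a path $R$ with
$\ell-2$ vertices, from $u$ to some vertex $v$.  Put $H=G-V(R)$ and
$k=d-\ell+2$.  Then $\delta^0(H)\ge k$ and
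\[
  7k+2-2|H|\ge7(d-\ell+2)+2-2(3d-\ell+2)=d-5\ell+12\ge0.
\]
Each of $N^+(v)$ and $N^-(u)$ has at most $\ell-3$ vertices on $R$, and
so at least $k+1$ in $H$.  We can therefore choose distinct $k$-sets
$X\subseteq N^+(v)$ and $Y\subseteq N^-(u)$ in $H$.
Lemma~\ref{lem:link} gives a path in $H$ from $X$ to $Y$ with two, three
or four vertices.  It closes $R$ into a cycle of length $\ell$, $\ell+1$
or $\ell+2$.  Omit neither, one or both of $g$ and $h$ accordingly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d=\lceil n/3\rceil$.  Then $d\ge10$ if $q=2$, and $d\ge15q-12$ if
$q\ge3$.  In both cases $d\ge10q-10$.  If $N^-(x)$ is independent, apply
Proposition~\ref{prop:cut}.  If $N^+(x)$ is independent, apply it after
reversing all arcs.  Otherwise there are arcs $ug$ inside $N^-(x)$ and
$hy$ inside $N^+(x)$.  These neighbourhoods are disjoint, so $ugxhy$ is
a butterfly centred at $x$.  The cycle is now given by
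Lemma~\ref{lem:six} if $q=2$, and by Lemma~\ref{lem:long} with $\ell=3q$
if $q\ge3$.
\end{proof}

For the lower bound in Corollary~\ref{cor:threshold}, we recall the
example given after Theorem~4 in~\cite{KKO}.  Split $n-1$ vertices as
evenly as possible into $V_1,V_2,V_3$, and include every arc from $V_i$
to $V_{i+1}$, with indices modulo three.  Add a vertex $x$ with
$N^-(x)=V_1$ and $N^+(x)=V_2$.  All indegrees and outdegrees are at
least $\lfloor(n-1)/3\rfloor=\lceil n/3\rceil-1$.  Any path from $V_2$
to $V_1$ that avoids $x$ has length $2$ modulo $3$, so any cycle through
$x$ has length $1$ modulo $3$.  With Theorem~\ref{thm:main}, this proves
the corollary.

\begin{remark}
The coefficient $45$ in $n_1(q)$ is the same as in~\cite{Lyu}.  Here it
enters only through Lemma~\ref{lem:long}, since $n\ge30q-30$ is enough
for Proposition~\ref{prop:cut}.  When $q\ge3$ and $3\nmid n$, a separate
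result of Lyu~\cite[Corollary~2.8]{Lyu} requires only $n\ge45q-60$.  We
do not address the question, raised in~\cite{Lyu}, of the best possible
coefficient.
\end{remark}

\end{document}
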